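# Cube root asymptotics for sampled chance-constrained programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A chance-constrained program is commonly solved by replacing each probability with an empirical frequency, tightened by a safety margin. We find the limit distribution of the resulting solution, as a process indexed by the margin. The solution fluctuates at scale $n^{-1/3}$ along the critical cone of the program and at scale $n^{-1/2}$ across it. The exponent $1/3$ is exact and improves on the exponent $1/4$ given by stability theory. The results cover nonconvex programs with several joint constraints. They also cover a continuum of constraints, such as first order stochastic dominance, for which the limit solves a Gaussian min–max problem. As a consequence, an explicit margin that does not depend on the number of variables yields any prescribed asymptotic probability of feasibility.

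## 1. Introduction

Let $\xi$ be a random vector with law $P$, let $X\subset\mathbb R^d$ be a polytope and let $\varepsilon\in(0,1)$. A chance-constrained program has the form
$$
\min_{x\in X} f(x)\quad\text{subject to}\quad P\Big(\max_{i\le r}\varphi_i(x,\xi)>0\Big)\le\varepsilon . \tag{1}
$$
Its *sample average approximation* (SAA) replaces $P$ by the empirical measure $P_n$ of $n$ independent copies of $\xi$, and $\varepsilon$ by $\varepsilon-\tau$. Varying the margin $\tau$ produces a path of solutions $\hat x_n(\tau)$, from which one decision is selected.

Programs of this form go back to Charnes, Cooper and Symonds (1958); see also Prékopa (1995). Consistency of the SAA is proved in Pagnoncelli, Ahmed and Shapiro (2009), and finite sample feasibility bounds in Luedtke and Ahmed (2008) and Campi and Garatti (2011). For sufficiently smooth integrands, solutions of sampled programs have $\sqrt n$ limit laws (King and Rockafellar, 1993; Shapiro, 1993; Meitz and Shapiro, 2025). That theory does not apply to (1), whose integrand is an indicator.

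The best general rate we know for the solutions of (1) comes from Henrion and Römisch (2004). For convex programs with a random right-hand side, they show that the solution set is Hölder continuous with exponent $1/2$ in the Kolmogorov distance. This bounds the error by $O_P(n^{-1/4})$. Stability under dominance constraints is studied in Dentcheva, Henrion and Ruszczyński (2007).

A different rate is known for particular statistical problems with one empirical constraint. Examples are the minimum volume ellipsoid (Davies, 1992), quantile-optimal treatment rules (Wang, Zhou, Song and Sherwood, 2018) and linear classifiers with prescribed sensitivity (Huang and Sanda, 2022). There the constraint determines a scale or threshold parameter, and the remaining parameters have the cube root asymptotics of Kim and Pollard (1990). To our knowledge, the exact rate and the limit law for general chance-constrained programs have remained open, and no limit law is available for the solutions under dominance constraints. We settle both questions under standard second order conditions.

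We first state the result for the classical linear program with a random right-hand side. Let $F$ be the distribution function of $\xi\in\mathbb R^d$ and consider
$$
\min_{x\in X} c^Tx\quad\text{subject to}\quad F(x)\ge1-\varepsilon . \tag{2}
$$
Let $\hat x_n(\tau)$ be any solution under the constraint $F_n(x)\ge 1-\varepsilon+\tau$, where $F_n$ is the empirical distribution function.

**Assumption 1.**

(i) $\xi$ has a positive continuous density, which is $O(|\xi|^{-d-1})$ at infinity. The function $F$ is $C^2$ and the Hessian of $\log F$ is negative definite everywhere.

(ii) Some point of $X$ satisfies $F(x)>1-\varepsilon$, and all minimizers of $c^Tx$ on $X$ satisfy $F(x)<1-\varepsilon$.

(iii) The Lagrange multiplier $\lambda$ of the chance constraint is unique.

Under (i) and (ii), Problem (2) has a unique solution $x^*$, and $\lambda>0$. Condition (iii) holds if $x^*$ is interior to $X$, and in any case for all but countably many of the levels $\varepsilon$ satisfying (ii).

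Let $\mathcal C$ be the cone of directions tangent to $X$ at $x^*$ and orthogonal to both $c$ and $\nabla F(x^*)$. Let $W_1,\dots,W_d$ be independent two-sided Brownian motions, and define
$$
\hat h=\operatorname*{argmin}_{h\in\mathcal C}\Big\{-\tfrac12h^T\nabla^2F(x^*)h+\sum_{i=1}^d\sqrt{\partial_iF(x^*)}\;W_i(h_i)\Big\}.
$$

**Theorem 1.** *Under Assumption 1, $\hat h$ is almost surely unique, and*
$$
n^{1/3}\big(\hat x_n(0)-x^*\big)\rightsquigarrow\hat h,\qquad \operatorname{dist}\big(\hat x_n(0)-x^*,\mathcal C\big)=O_P(n^{-1/2}).
$$
*If $\mathcal C\neq\{0\}$, then $\hat h\ne0$ almost surely. Hence the SAA solution is $\sqrt n$-consistent if and only if $\mathcal C=\{0\}$.*

The next result describes the whole path.

**Theorem 2.** *Under Assumption 1, let $I$ be a bounded interval and write $x_n(t)=\hat x_n(t/\sqrt n)$. Then, uniformly in $t\in I$,*
$$
\Big(n^{1/3}(x_n(t)-x^*),\ \sqrt n\,c^T(x_n(t)-x^*),\ \sqrt n\,(F(x_n(t))-1+\varepsilon)\Big)\rightsquigarrow\big(\hat h,\ \lambda(\gamma+t),\ \gamma+t\big),
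$$
*where $\gamma\sim\mathcal N(0,\varepsilon(1-\varepsilon))$ is independent of $\hat h$.*

*Remark 1.* The margin shifts the cost and the risk but leaves the leading error $\hat h$ unchanged. We prove this for all margins of order $o(n^{-1/3})$. That range cannot be enlarged: a margin $tn^{-1/3}$ with $t>0$ forces the rescaled solution out of $\mathcal C$.

Section 2 gives an argmin theorem for paths of programs with rough random constraints. Section 3 applies it to general probabilistic constraints and contains the main result, Theorem 4. Section 4 gives examples and shows that no other method attains a better exponent uniformly under Assumption 1. Section 5 concludes. All proofs are in the appendix.

## 2. An argmin theorem with random constraints

Weak convergence $\rightsquigarrow$ and the symbols $o_P$, $O_P$ refer to outer probability, as in van der Vaart and Wellner (1996). Weak convergence uniformly in $t\in I$ means weak convergence in the space of bounded functions on $I$, with the sup norm $\|\cdot\|_I$. The letter $K$ denotes constants that may change from line to line.

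Let $x^*\in X$ and let $\mathcal T$ be the tangent cone of $X$ at $x^*$. Let $f$ and $\Gamma=(\Gamma_1,\dots,\Gamma_m)$ be $C^2$ on a closed ball $B$ centered at $x^*$, with $\Gamma(x^*)=0$. Denote by $A$ the Jacobian of $\Gamma$ at $x^*$ and by $A_j$ its rows.

**Assumption 2.** There is $\lambda\in[0,\infty)^m$ for which the following holds. Here $\ell$ and $H$ are the gradient and Hessian of $f+\lambda^T\Gamma$ at $x^*$, and $J=\{j:\lambda_j>0\}$.

(i) $\ell^Th\ge0$ for all $h\in\mathcal T$.

(ii) The cone $\mathcal K=\{h\in\mathcal T:\ell^Th=0\}$ satisfies $A_J\mathcal K=\mathbb R^J$. It contains a vector $h_0$ with $A_Jh_0=0$ and $A_jh_0<0$ for $j\notin J$.

(iii) $h^THh>0$ for every nonzero $h$ in the *critical cone*
$$
\mathcal C=\{h\in\mathcal K:\ A_Jh=0,\ A_jh\le0\text{ for }j\notin J\}.
$$

These are the Karush–Kuhn–Tucker condition, the strict Mangasarian–Fromovitz qualification and the second order sufficient condition; see Bonnans and Shapiro (2000). Condition (ii) is weaker than linear independence of the active constraints. Neither convexity nor strict complementarity is assumed. For finitely many sufficiently smooth inequality constraints, stronger conditions hold for almost every linear perturbation of the objective and of the right-hand sides (Spingarn and Rockafellar, 1979).

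For $t$ in an arbitrary set $I$, consider the random program
$$
\min_{x\in X\cap B}f(x)\quad\text{subject to}\quad\Gamma(x)+\delta_n(t)+R_n(x)\le0 . \tag{3}
$$
We set $R_n=0$ outside $B$. Given positive numbers $a_n\to0$, put $Y_n(h)=a_n^{-2}R_n(x^*+a_nh)$.

**Theorem 3.** *Suppose that Assumption 2 holds and that*

*(i) $\|\delta_n\|_I=o_P(a_n)$;*

*(ii) for each $\eta>0$ there are $M_n=O_P(1)$ such that $|R_n(x)|\le\eta|x-x^*|^2+a_n^2M_n$ on $B$;*

*(iii) for some random vectors $\gamma_n$ in $\mathbb R^m$, $(\gamma_n,Y_n)\rightsquigarrow(\gamma,Y)$ uniformly on compact sets, where almost surely $Y$ is continuous and $Y(h)=o(|h|^2)$ at infinity;*

*(iv) with probability tending to one, $\hat x_n(t)$ is feasible for (3) for all $t$. Uniformly in $t$, its objective exceeds the optimal value by $o_P(a_n^2)$, and $\hat x_n(t)-x^*=o_P(1)$.*

*Then, uniformly in $t$,*
$$
\hat x_n-x^*=O_P(a_n),\qquad \operatorname{dist}(\hat x_n-x^*,\mathcal C)=O_P(\|\delta_n\|_I+a_n^2), \tag{4}
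$$
$$
\Gamma_J(\hat x_n)+\delta_{n,J}=O_P(a_n^2),\qquad f(\hat x_n)-f(x^*)-\lambda^T\delta_n=O_P(a_n^2). \tag{5}
$$
*If moreover $V(h)=\frac12h^THh+\lambda^TY(h)$ has an almost surely unique minimizer $\hat h$ on $\mathcal C$, then, uniformly in $t$,*
$$
\Big(\gamma_n,\ \frac{\hat x_n-x^*}{a_n},\ \frac{\Gamma_J(\hat x_n)+\delta_{n,J}}{a_n^2},\ \frac{f(\hat x_n)-f(x^*)-\lambda^T\delta_n}{a_n^2}\Big)\rightsquigarrow\big(\gamma,\ \hat h,\ -Y_J(\hat h),\ V(\hat h)\big). \tag{6}
$$

The shift $\delta_n$ may be much larger than $a_n^2$, the scale at which $\hat h$ is determined. The proof removes it by moving transversally to $\mathcal C$, at the cost $\lambda^T\delta_n+o_P(a_n^2)$. The rough term $R_n$ then enters the objective through the multipliers. Mixed rates for unconstrained criteria are studied in Radchenko (2008). To pass from one value of $t$ to the whole path we compare two near minimizers, adapting a technique used by Germain and Roueff (2010) for unconstrained problems.

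## 3. Programs with probabilistic constraints

### 3.1. Model and assumptions

Let $\xi$ take values in $\mathbb R^q$. For $l=1,\dots,L$, let $U_l\subset\mathbb R^{k_l}$ be compact, with $U_l$ a single point if $k_l=0$. For $\theta=(x,u)$ set
$$
g_l(\theta,\xi)=\psi_l\big(\mathbb 1\{\varphi_{l1}(\theta,\xi)>0\},\dots,\mathbb 1\{\varphi_{lr_l}(\theta,\xi)>0\}\big)-b_l(\theta),
$$
where $\psi_l$ is any real function on $\{0,1\}^{r_l}$. Write $G_l(\theta)=Pg_l(\theta,\cdot)$. We study the program
$$
\min_{x\in X}f(x)\quad\text{subject to}\quad G_l(x,u)\le0\quad\text{for all }l\text{ and }u\in U_l, \tag{7}
$$
and its approximation with margins $\tau\in\mathbb R^L$,
$$
\min_{x\in X}f(x)\quad\text{subject to}\quad P_ng_l(x,u,\cdot)\le-\tau_l\quad\text{for all }l\text{ and }u\in U_l. \tag{8}
$$
Problem (1) corresponds to $k_l=0$, $\psi_l=\max$ and $b_l=\varepsilon$. Deterministic constraints correspond to $r_l=0$. A probability in the objective is handled by an epigraph variable.

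**Assumption 3.**

(i) The functions $f$, $b_l$ and $\varphi_{li}$ are continuous, and $P(\varphi_{li}(\theta,\xi)=0)=0$ for all $\theta\in X\times U_l$.

(ii) Problem (7) has a unique solution $x^*$, and $f$ is $C^2$ near $x^*$. The pairs $(l,u)$ with $G_l(x^*,u)=0$ form a finite nonempty set $\{(l_j,u_j):j\le m\}$.

(iii) Each $u_j$ is interior to $U_{l_j}$. The function $G_{l_j}$ is $C^2$ near $\theta_j=(x^*,u_j)$, and $Q_j=-\partial^2_{uu}G_{l_j}(\theta_j)$ is positive definite.

The conditions on $u$ are void when $k_{l_j}=0$. From now on we abbreviate the subscript $l_j$ to $j$.

We use the local reduction of semi-infinite programming (Hettich and Kortanek, 1993). For $x$ near $x^*$, the function $G_j(x,\cdot)$ has a unique maximizer $u_j(x)$ near $u_j$. This maximizer is $C^1$, with derivative $D_j=Q_j^{-1}\partial^2_{ux}G_j(\theta_j)$ at $x^*$. The function
$$
\Gamma_j(x)=G_j(x,u_j(x))
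$$
is $C^2$, since its gradient is $\partial_xG_j(x,u_j(x))$. If $k_j=0$, then simply $\Gamma_j=G_j$.

The next assumption concerns the surfaces $S_{ji}=\{\xi:\varphi_{ji}(\theta_j,\xi)=0\}$.

**Assumption 4.** There are closed balls $\Theta_j$ centered at $\theta_j$ for which the following holds.

(i) Each $\varphi_{ji}$ is $C^1$ on $\Theta_j\times\mathbb R^q$, and $\nabla_\xi\varphi_{ji}(\theta_j,\cdot)$ does not vanish on $S_{ji}$.

(ii) $P$ has a continuous density $p$. Let $\mu_{ji}$ be the measure on $S_{ji}$ with density $p/|\nabla_\xi\varphi_{ji}(\theta_j,\cdot)|$ with respect to surface area. Then $\mu_{ji}(S_{j'i'})=0$ whenever $(j',i')\ne(j,i)$.

(iii) There is a continuous function $\Lambda$ with $|\nabla_\theta\varphi_{ji}(\theta,\xi)|\le\Lambda(\xi)$ on $\Theta_j\times\mathbb R^q$. There is also a finite function $M$ on $[0,\infty)$, vanishing at infinity, such that for all $\theta\in\Theta_j$, $r>0$ and $R\ge0$,
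$$
P\big(|\varphi_{ji}(\theta,\xi)|\le r\Lambda(\xi),\ |\xi|\ge R\big)\le M(R)\,r .
$$

Linear constraints with random coefficients satisfy these conditions.

**Lemma 1.** *Let $\varphi_{ji}(\theta,\xi)=\alpha_{ji}(\theta)^T\xi-\beta_{ji}(\theta)$, with $C^1$ coefficients and $\alpha_{ji}(\theta_j)\ne0$. Suppose that the hyperplanes $S_{ji}$ are distinct and that $p$ is continuous and $O(|\xi|^{-q-1})$ at infinity. Then Assumption 4 holds.*

### 3.2. The limit theorem

Let $\omega_{ji}(\xi)$ be the change in $\psi_j$ when its $i$-th argument goes from 0 to 1 while each other argument equals $\mathbb 1\{\varphi_{ji'}(\theta_j,\xi)>0\}$. Define a seminorm on $\mathbb R^{d+k_j}$ by
$$
\kappa_j(\vartheta)=\sum_i\int\omega_{ji}(\xi)^2\,\big|\nabla_\theta\varphi_{ji}(\theta_j,\xi)^T\vartheta\big|\,\mu_{ji}(d\xi).
$$
Let $Z_1,\dots,Z_m$ be independent centered Gaussian processes with continuous paths such that
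$$
Z_j(0)=0,\qquad E\big(Z_j(\vartheta)-Z_j(\vartheta')\big)^2=\kappa_j(\vartheta-\vartheta').
$$
Their existence, and the finiteness of $\kappa_j$, follow from the proof of Lemma 2 in the appendix. Set
$$
Y_j(h)=\max_{w\in\mathbb R^{k_j}}\Big\{Z_j(h,D_jh+w)-\tfrac12w^TQ_jw\Big\}. \tag{9}
$$
Thus $Y_j=Z_j$ when $k_j=0$. Finally, let $\Delta_{nj}=P_ng_j(\theta_j,\cdot)$. Let $\gamma$ be a centered Gaussian vector, independent of the $Z_j$, with the covariance matrix of $(g_j(\theta_j,\xi))_{j\le m}$.

**Theorem 4.** *Suppose that Assumptions 3 and 4 hold and that $(f,\Gamma)$ satisfies Assumption 2. Let $\tau_n(t)$, $t\in I$, be margins, possibly random, with $\|\tau_n\|_I=o_P(n^{-1/3})$. Then, with probability tending to one, all the programs (8) with $\tau=\tau_n(t)$ are feasible.*

*Let $\hat x_n(t)$ be feasible points whose objective exceeds the optimal value by $o_P(n^{-2/3})$, uniformly in $t$. Then (4) and (5) hold with*
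$$
a_n=n^{-1/3},\qquad\delta_{nj}(t)=\Delta_{nj}+\tau_{n,l_j}(t).
$$
*If*
$$
V(h)=\tfrac12h^THh+\sum_{j\in J}\lambda_jY_j(h)
$$
*has an almost surely unique minimizer $\hat h$ on $\mathcal C$, then (6) holds with $\gamma_n=\sqrt n\,\Delta_n$. In particular, $n^{1/3}(\hat x_n(t)-x^*)\rightsquigarrow\hat h$ uniformly in $t$.*

### 3.3. Uniqueness of the limit and exactness of the rate

The randomness seen along a direction $h$ is measured by
$$
\kappa(h)=\sum_{j\in J}\lambda_j^2\,\kappa_j(h,D_jh).
$$

**Proposition 1.** *In the setting of Theorem 4, the following assertions hold.*

*(a) If $\mathcal C$ is a linear subspace, then $\hat h$ is almost surely unique. In this case $\hat h\ne0$ with positive probability if and only if $\kappa$ is not identically zero on $\mathcal C$.*

*(b) Suppose that $k_j=0$ for all $j\in J$ and that $\kappa(h)>0$ for all nonzero $h$ in the span of $\mathcal C$. Then $\hat h$ is almost surely unique, and $\hat h\neq0$ almost surely unless $\mathcal C=\{0\}$.*

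*Remark 2.* Case (a) is the usual one. Suppose that $x^*$ lies in the relative interior of a face of $X$ of dimension $d'$, and that linear independence and strict complementarity hold. Then $\mathcal C$ is a subspace of dimension $d'-m$. If $m=d'$, (4) gives the rate $n^{-1/2}$ for margins of that order. If $m<d'$ and $\kappa\not\equiv0$ on $\mathcal C$, the rate is exactly $n^{-1/3}$.

## 4. Examples

Below, $\Phi$ is the standard normal distribution function and $\bar\Phi=1-\Phi$. In Sections 4.1 and 4.2 we take $d\ge2$, $\xi\sim\mathcal N(0,I_d)$ and $|c|=1$, and $X$ is any polytope whose interior contains the feasible ball. Lemma 1 applies in both cases.

### 4.1. A constraint with random coefficients

We maximize $c^Tx$ subject to $P(\xi^Tx>1)\le\varepsilon$, with $\varepsilon<1/2$. Let $z=\Phi^{-1}(1-\varepsilon)$. Then $\Gamma(x)=\bar\Phi(1/|x|)-\varepsilon$, $x^*=c/z$ and $\mathcal C=c^\perp$. For $h\in\mathcal C$,
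$$
h^T\nabla^2\Gamma(x^*)h=z^3\Phi'(z)|h|^2,\qquad\kappa_1(h)=\sqrt{2/\pi}\,z\,\Phi'(z)|h|.
$$
Let $W$ be Lévy's Brownian motion on $c^\perp$, so that $E(W(h)-W(h'))^2=|h-h'|$. By self-similarity,
$$
n^{1/3}(\hat x_n-x^*)\rightsquigarrow\Big(\frac{4\sqrt{2/\pi}}{z^5\,\Phi'(z)}\Big)^{1/3}\operatorname*{argmin}_{h\in c^\perp}\{W(h)+|h|^2\}.
$$
For $d=2$ the argmin has Chernoff's distribution.

### 4.2. First order stochastic dominance

Let $b$ be the $C^2$ survival function of a benchmark loss. We maximize $c^Tx$ subject to $P(\xi^Tx>u)\le b(u)$ for all $u$ in a compact interval $U\subset(0,\infty)$. Suppose that $b\ge\bar\Phi$ on $U$, with equality only at an interior point $u_1$, and that $Q=(b-\bar\Phi)''(u_1)>0$.

The feasible set is the unit ball, so $x^*=c$, $\mathcal C=c^\perp$ and $\lambda=1/(u_1\Phi'(u_1))$. Since $u_1(x)$ depends only on $|x|$, we have $D_1h=0$ on $\mathcal C$. Hence
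$$
n^{1/3}(\hat x_n-x^*)\rightsquigarrow\operatorname*{argmin}_{h\in c^\perp}\ \max_{w\in\mathbb R}\Big\{\tfrac12|h|^2+\lambda Z_1(h,w)-\tfrac12\lambda Qw^2\Big\},
$$
where $\kappa_1(h,w)=\Phi'(u_1)\,E|\xi^Th-w|$. The limit is not identically zero, by Proposition 1(a). A benchmark observed on the same sample fits the model with $\psi(y_1,y_2)=y_1-y_2$.

### 4.3. Choice of the margin

Consider (1) under the assumptions of Theorem 4, with $\lambda>0$. Write $\hat v_n(\tau)$ for the optimal value of the SAA, and put
$$
\tau_\alpha=\Phi^{-1}(1-\alpha)\sqrt{\varepsilon(1-\varepsilon)/n}.
$$
By (5), for margins of this order,
$$
\Gamma(\hat x_n(\tau))=-\Delta_n-\tau+O_P(n^{-2/3}),\qquad \hat v_n(\tau)-f(x^*)=\lambda(\Delta_n+\tau)+O_P(n^{-2/3}).
$$
Since $\sqrt n\Delta_n\rightsquigarrow\mathcal N(0,\varepsilon(1-\varepsilon))$, two conclusions follow.

- The decision $\hat x_n(\tau_\alpha)$ is feasible for (1) with probability tending to $1-\alpha$.
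- The interval $[\hat v_n(-\tau_{\alpha/2}),\hat v_n(\tau_{\alpha/2})]$ covers $f(x^*)$ with probability tending to $1-\alpha$.

Neither procedure requires an estimate of $\lambda$. The finite sample margins of Luedtke and Ahmed (2008) grow like $\sqrt d$, and Lam and Qian (2019) avoid this factor by validating the path on a second sample. For fixed $d$, the factor is asymptotically unnecessary even without splitting the sample.

### 4.4. Optimality of the exponent

Peña-Ordieres, Luedtke and Wächter (2020) observe numerically that smoothing the indicator makes solutions less variable. Under Assumption 1 alone, however, no method improves the exponent uniformly.

**Proposition 2.** *In Problem (2), let $d\ge2$. Suppose that $P=\mathcal N(0,I_d)$ satisfies Assumption 1, with $x^*$ interior to $X$. For every $\eta>0$ there is $c_0>0$ such that the following holds for all large $n$. There is a law $P'$ satisfying Assumption 1, whose distribution function is within $\eta$ of $F$ in the $C^2$ norm, such that every estimator $\tilde x_n$ misses the solution by at least $c_0n^{-1/3}$, with probability at least $c_0$, under $P$ or under $P'$.*

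## 5. Conclusion

The error of the SAA of a regular chance-constrained program has two asymptotically independent parts. The violation frequencies at the true solution produce Gaussian errors of order $n^{-1/2}$ in the cost and the risk. The observations near the boundary of the violation set produce an error of order $n^{-1/3}$ in the decision, which costs only $O_P(n^{-2/3})$. Both descriptions hold along the path of margins and for a continuum of constraints.

Our results concern near-global solutions, with the dimension and the risk levels fixed. They do not cover levels $\varepsilon_n\to0$, non-unique multipliers of the probabilistic constraints, or dominance constraints that are active at an endpoint or on a whole interval.

## References

- Bonnans, J. F. and Shapiro, A. (2000). *Perturbation Analysis of Optimization Problems*. Springer.
- Campi, M. C. and Garatti, S. (2011). A sampling-and-discarding approach to chance-constrained optimization: feasibility and optimality. *J. Optim. Theory Appl.* 148, 257–280.
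- Charnes, A., Cooper, W. W. and Symonds, G. H. (1958). Cost horizons and certainty equivalents. *Management Sci.* 4, 235–263.
- Davies, L. (1992). The asymptotics of Rousseeuw's minimum volume ellipsoid estimator. *Ann. Statist.* 20, 1828–1843.
- Dentcheva, D., Henrion, R. and Ruszczyński, A. (2007). Stability and sensitivity of optimization problems with first order stochastic dominance constraints. *SIAM J. Optim.* 18, 322–337.
- Germain, J.-F. and Roueff, F. (2010). Weak convergence of the regularization path in penalized M-estimation. *Scand. J. Statist.* 37, 477–495.
- Henrion, R. and Römisch, W. (2004). Hölder and Lipschitz stability of solution sets in programs with probabilistic constraints. *Math. Program.* 100, 589–611.
- Hettich, R. and Kortanek, K. O. (1993). Semi-infinite programming: theory, methods, and applications. *SIAM Rev.* 35, 380–429.
- Hoffman, A. J. (1952). On approximate solutions of systems of linear inequalities. *J. Res. Nat. Bur. Standards* 49, 263–265.
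- Huang, Y. and Sanda, M. G. (2022). Linear biomarker combination for constrained classification. *Ann. Statist.* 50, 2793–2815.
- Kim, J. and Pollard, D. (1990). Cube root asymptotics. *Ann. Statist.* 18, 191–219.
- King, A. J. and Rockafellar, R. T. (1993). Asymptotic theory for solutions in statistical estimation and stochastic programming. *Math. Oper. Res.* 18, 148–162.
- Lam, H. and Qian, H. (2019). Combating conservativeness in data-driven optimization under uncertainty: a solution path approach. arXiv:1909.06477.
- Luedtke, J. and Ahmed, S. (2008). A sample approximation approach for optimization with probabilistic constraints. *SIAM J. Optim.* 19, 674–699.
- Meitz, M. and Shapiro, A. (2025). Minimax asymptotics. arXiv:2504.11269.
- Newey, W. K. and McFadden, D. (1994). Large sample estimation and hypothesis testing. *Handbook of Econometrics* 4, 2111–2245.
- Pagnoncelli, B. K., Ahmed, S. and Shapiro, A. (2009). Sample average approximation method for chance constrained programming: theory and applications. *J. Optim. Theory Appl.* 142, 399–416.
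- Peña-Ordieres, A., Luedtke, J. and Wächter, A. (2020). Solving chance-constrained problems via a smooth sample-based nonlinear approximation. *SIAM J. Optim.* 30, 2221–2250.
- Pimentel, L. P. R. (2014). On the location of the maximum of a continuous stochastic process. *J. Appl. Probab.* 51, 152–161.
- Prékopa, A. (1995). *Stochastic Programming*. Kluwer.
- Radchenko, P. (2008). Mixed-rates asymptotics. *Ann. Statist.* 36, 287–309.
- Shapiro, A. (1993). Asymptotic behavior of optimal solutions in stochastic programming. *Math. Oper. Res.* 18, 829–845.
- Spingarn, J. E. and Rockafellar, R. T. (1979). The generic nature of optimality conditions in nonlinear programming. *Math. Oper. Res.* 4, 425–430.
- van der Vaart, A. W. (1998). *Asymptotic Statistics*. Cambridge University Press.
- van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes*. Springer.
- Wang, L., Zhou, Y., Song, R. and Sherwood, B. (2018). Quantile-optimal treatment regimes. *J. Amer. Statist. Assoc.* 113, 1243–1254.

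## Appendix: detailed proofs

### Proof of Theorem 3

Take $x^*=0$ and $f(0)=0$, and write $a=a_n$. All stochastic bounds are uniform in $t$. Define the slack
$$
\sigma_n(x,t)=-\Gamma(x)-\delta_n(t)-R_n(x),
$$
so that $x\in X\cap B$ is feasible exactly when $\sigma_n(x,t)\ge0$. Expanding $f+\lambda^T\Gamma$ at 0 gives
$$
f(x)-\lambda^T\delta_n(t)=\ell^Tx+\lambda^T\sigma_n(x,t)+\tfrac12x^THx+\lambda^TR_n(x)+o(|x|^2). \tag{10}
$$
Put
$$
V_n(h)=\tfrac12h^THh+\lambda^TY_n(h),\qquad \Psi_n(t)=a^{-2}\{f(\hat x_n(t))-\lambda^T\delta_n(t)\}.
$$
Splitting $x$ into its projection on $\mathcal C$ and a remainder, Assumption 2(iii) gives $c_0>0$ such that
$$
\tfrac12x^THx\ge3c_0|x|^2-K\operatorname{dist}(x,\mathcal C)^2\qquad\text{for all }x. \tag{11}
$$
Apply Condition (ii) with $\eta|\lambda|\le c_0$. Then $V_n(h)\ge2c_0|h|^2-|\lambda|M_n$ on $\mathcal C$, while $V_n(0)\le|\lambda|M_n$. So the infimum of $V_n$ on $\mathcal C$ may be restricted to a ball of radius $O_P(1)$. By Condition (iii), $Y_n$ is $O_P(1)$ and asymptotically equicontinuous on compact sets.

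**Step 1.** We show that
$$
\Psi_n(t)\le\inf_{\mathcal C}V_n+o_P(1). \tag{12}
$$
By Assumption 2(ii), the vectors $\pm e_j$ of $\mathbb R^J$ have preimages under $A_J$ in the convex cone $\mathcal K$. Taking nonnegative combinations, each $z\in\mathbb R^J$ has a preimage $y(z)\in\mathcal K$ with $|y(z)|\le K|z|$.

Fix $\rho>0$ and a compact set $\mathcal C_0\subset\mathcal C$. For $h\in\mathcal C_0$, let $h'=h+\rho h_0$ and $x=ah'+y(z)$, where
$$
z_j=-\delta_{nj}(t)-a^2\Big\{Y_{nj}(h')+\tfrac12h'^T\nabla^2\Gamma_j(0)h'+\rho\Big\},\qquad j\in J .
$$
Uniformly in $(h,t)$ we have $y(z)=o_P(a)$. Also $x\in\mathcal K$, so $\ell^Tx=0$. Since $X$ coincides with $\mathcal T$ near 0, the point $x$ lies in $X\cap B$ with probability tending to one.

Taylor's formula and equicontinuity give, for $j\in J$,
$$
\Gamma_j(x)=z_j+\tfrac{a^2}2h'^T\nabla^2\Gamma_j(0)h'+o_P(a^2),\qquad R_{nj}(x)=a^2Y_{nj}(h')+o_P(a^2).
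$$
Hence $\sigma_{nj}(x,t)=a^2(\rho+o_P(1))$ for $j\in J$. For $j\notin J$,
$$
\sigma_{nj}(x,t)=-aA_jh'+o_P(a)\ge a\big(\rho|A_jh_0|+o_P(1)\big).
$$
So, with probability tending to one, $x$ is feasible for all $(h,t)$. By (10) and Condition (iv),
$$
\Psi_n(t)\le\inf_{h\in\mathcal C_0}V_n(h+\rho h_0)+\rho\sum_j\lambda_j+o_P(1).
$$
Letting $\rho\to0$, by equicontinuity, and then enlarging $\mathcal C_0$ gives (12).

**Step 2.** Write $x=\hat x_n(t)$, $\sigma=\sigma_n(x,t)\ge0$ and $s=\ell^Tx+\lambda^T\sigma$. Both terms of $s$ are nonnegative, so $\ell^Tx+|\sigma_J|\le Ks$. Conditions (i), (ii) and (iv) imply $s=o_P(1)$.

By Hoffman (1952), the distance to a polyhedral cone is at most a constant times the violation of its defining inequalities. Since $x\in\mathcal T$,
$$
\operatorname{dist}(x,\mathcal C)\le K\Big(\ell^Tx+|A_Jx|+\sum_{j\notin J}(A_jx)_+\Big).
$$
Moreover $Ax=-\sigma-\delta_n(t)-R_n(x)+O(|x|^2)$. Therefore
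$$
\operatorname{dist}(x,\mathcal C)\le K\big(s+\|\delta_n\|_I+|x|^2+a^2M_n\big). \tag{13}
$$
The square of the right-hand side is $o_P(1)(s+|x|^2+a^2)$. Inserting this and (11) in (10) gives
$$
a^2\Psi_n(t)\ge s+2c_0|x|^2-|\lambda|a^2M_n-o_P(1)(s+|x|^2+a^2).
$$
By (12), $\Psi_n(t)\le V_n(0)+o_P(1)=O_P(1)$. Hence $s+|x|^2=O_P(a^2)$.

Now (4) follows from (13). The first part of (5) follows from $\Gamma_J(x)+\delta_{n,J}=-\sigma_J-R_{n,J}(x)$, and the second from (10).

**Step 3.** Let $h_n(t)$ be the projection of $\hat x_n(t)/a$ on $\mathcal C$. By (4), $h_n(t)=O_P(1)$ and $h_n(t)=\hat x_n(t)/a+o_P(1)$. By (10) and equicontinuity,
$$
\Psi_n(t)=V_n(h_n(t))+s/a^2+o_P(1).
$$
Comparison with (12) yields
$$
s=o_P(a^2),\qquad V_n(h_n(t))\le\inf_{\mathcal C}V_n+o_P(1). \tag{14}
$$

Choose random indices $t_n,t_n'$ such that $|h_n(t_n)-h_n(t_n')|$ is at least half the diameter of $h_n(I)$. The vector
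$$
\big(h_n(t_n),\ h_n(t_n'),\ \gamma_n,\ Y_n(h_n(t_n))\big)
$$
is $O_P(1)$. By (14) it minimizes, up to $o_P(1)$, the process
$$
(h,h',g,y)\mapsto V_n(h)+V_n(h')+|g-\gamma_n|^2+|y-Y_n(h)|^2
$$
on $\mathcal C^2\times\mathbb R^{2m}$. This process converges weakly, uniformly on compact sets, to a continuous process whose unique minimizer is $(\hat h,\hat h,\gamma,Y(\hat h))$.

Under exactly these conditions, the argmax theorem (van der Vaart and Wellner, 1996, Theorem 3.2.2) gives weak convergence of the vector to that minimizer. In particular, the diameter of $h_n(I)$ is $o_P(1)$. Equicontinuity and (14) now give
$$
a^{-2}\big(\Gamma_J(\hat x_n(t))+\delta_{n,J}(t)\big)=-Y_{n,J}(h_n(t_n))+o_P(1),\qquad\Psi_n(t)=V_n(h_n(t_n))+o_P(1),
$$
and (6) follows. ∎

### The local empirical process

From now on $a=n^{-1/3}$. Set
$$
E_{nj}(\theta)=(P_n-P)\{g_j(\theta,\cdot)-g_j(\theta_j,\cdot)\},\qquad Z_{nj}(\vartheta)=a^{-2}E_{nj}(\theta_j+a\vartheta).
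$$
The following lemma is obtained by the methods of Kim and Pollard (1990).

**Lemma 2.** *Under Assumptions 3 and 4, the following assertions hold.*

*(a) For each $\eta>0$ there are $M_n=O_P(1)$ with $|E_{nj}(\theta)|\le\eta|\theta-\theta_j|^2+a^2M_n$ on $\Theta_j$.*

*(b) $(\sqrt n\Delta_n,Z_{n1},\dots,Z_{nm})\rightsquigarrow(\gamma,Z_1,\dots,Z_m)$ uniformly on compact sets.*

*(c) Almost surely, $Z_j(\vartheta)=o(|\vartheta|^2)$ at infinity.*

*Proof.* The term $b_j$ cancels in $E_{nj}$, so we work with the bounded functions $\chi_j=g_j+b_j$. Let
$$
\mathcal L_{ji}(\theta,r)=\{\xi:|\varphi_{ji}(\theta,\xi)|\le r\Lambda(\xi)\},\qquad\mathcal L_j(\theta,r)=\bigcup_i\mathcal L_{ji}(\theta,r).
$$
If $\theta,\theta'\in\Theta_j$ and $|\theta'-\theta|\le r$, then $\chi_j(\theta',\cdot)=\chi_j(\theta,\cdot)$ outside $\mathcal L_j(\theta,r)$. By Assumption 4(iii), this set has probability at most $Kr$.

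Consider the class of functions $\chi_j(\theta,\cdot)-\chi_j(\theta_j,\cdot)$ with $\theta\in\Theta_j$ and $|\theta-\theta_j|\le r$. It has a bounded envelope of $L^2(P)$ norm at most $K\sqrt r$. For $\rho\in(0,1]$, a $\rho^2r$-net of parameters covers it by at most $(K/\rho^2)^{d+k_j}$ brackets of $L^2(P)$ size $K\rho\sqrt r$.

The expected supremum of $\sqrt n\,|P_n-P|$ over a class is bounded by a constant times its bracketing entropy integral up to the norm of the envelope (van der Vaart, 1998, Corollary 19.35). Hence
$$
E^*\sup_{|\theta-\theta_j|\le r}|E_{nj}(\theta)|\le K\sqrt{r/n}.
$$
Let $M_n$ be the smallest nonnegative number for which the inequality in (a) holds. Apply Markov's inequality on the shells $(k-1)a\le|\theta-\theta_j|\le ka$, and note that $\sqrt{a/n}=a^2$. We obtain
$$
P^*(M_n>y)\le\sum_{k\ge1}\frac{K\sqrt k}{y+\eta(k-1)^2},
$$
which tends to 0 as $y\to\infty$, uniformly in $n$. This proves (a).

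We next compute covariances. Consider the image of $r^{-1}P$ under the map
$$
\xi\mapsto\big(\varphi_{ji}(\theta_j,\xi)/r,\ \xi\big).
$$
As $r\to0$, it converges vaguely to $dy\otimes\mu_{ji}$ on $\mathbb R\times\mathbb R^q$. To see this, use a partition of unity, take $\varphi_{ji}(\theta_j,\cdot)$ as a local coordinate near $S_{ji}$, and apply dominated convergence.

It follows that, for $(j,i)\ne(j',i')$,
$$
P\big(\mathcal L_{ji}(\theta_j,r)\cap\mathcal L_{j'i'}(\theta_{j'},r)\big)=o(r). \tag{15}
$$
Indeed, the part with $|\xi|\ge R$ has probability at most $M(R)r$. For any $\rho>0$ and small $r$, the remaining part is mapped into the compact set
$$
\{(y,\xi):\ |y|\le\Lambda(\xi),\ |\xi|\le R,\ |\varphi_{j'i'}(\theta_{j'},\xi)|\le\rho\}.
$$
The limit measure of this set tends to 0 with $\rho$, by Assumption 4(ii).

Fix $\vartheta$ and $\vartheta'$. By (15), outside a set of probability $o(a)$, at most one indicator in $\chi_j$ changes between $\theta_j$, $\theta_j+a\vartheta$ and $\theta_j+a\vartheta'$. Thus
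$$
P\{\chi_j(\theta_j+a\vartheta,\cdot)-\chi_j(\theta_j+a\vartheta',\cdot)\}^2
=\sum_iP\Big[\omega_{ji}^2\,\big|\mathbb 1\{\varphi_{ji}(\theta_j+a\vartheta,\cdot)>0\}-\mathbb 1\{\varphi_{ji}(\theta_j+a\vartheta',\cdot)>0\}\big|\Big]+o(a).
$$
Write $y=\varphi_{ji}(\theta_j,\xi)/a$ and $v(\xi)=\nabla_\theta\varphi_{ji}(\theta_j,\xi)$. Uniformly for $\xi$ in compact sets,
$$
\varphi_{ji}(\theta_j+a\vartheta,\xi)/a=y+v(\xi)^T\vartheta+o(1).
$$
The function $\omega_{ji}$ is continuous at $\mu_{ji}$-almost every point. Each integrand is bounded and vanishes for $|y|>K\Lambda(\xi)$, and the region $|\xi|\ge R$ contributes at most $KM(R)a$. By vague convergence, the $i$-th term divided by $a$ therefore tends to
$$
\iint\omega_{ji}^2\,\big|\mathbb 1\{y+v^T\vartheta>0\}-\mathbb 1\{y+v^T\vartheta'>0\}\big|\,dy\,d\mu_{ji}=\int\omega_{ji}^2\,|v^T(\vartheta-\vartheta')|\,d\mu_{ji}.
$$

Now $Z_{nj}(\vartheta)=\sqrt n(P_n-P)f_{n,\vartheta}$, where
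$$
f_{n,\vartheta}=n^{1/6}\{\chi_j(\theta_j+a\vartheta,\cdot)-\chi_j(\theta_j,\cdot)\},\qquad P|f_{n,\vartheta}|=O(n^{-1/6}).
$$
Consequently $\operatorname{Var}(Z_{nj}(\vartheta)-Z_{nj}(\vartheta'))\to\kappa_j(\vartheta-\vartheta')$, and the covariance of $Z_{nj}(\vartheta)$ with $\sqrt n\Delta_n$ tends to 0. Covariances between different values of $j$ tend to 0 by (15).

On a compact set of values of $\vartheta$, the classes $\{f_{n,\vartheta}\}$ have the following properties.

- Their envelopes are bounded in $L^2(P)$ and are $O(n^{1/6})$ pointwise, so the Lindeberg condition holds.
- They satisfy $P(f_{n,\vartheta}-f_{n,\vartheta'})^2\le K|\vartheta-\vartheta'|$.
- Their bracketing numbers are polynomially bounded, uniformly in $n$.

Together with convergence of the covariances, these are the hypotheses of the central limit theorem for changing classes (van der Vaart, 1998, Theorem 19.28). Applying it to the union of the classes over $j$ and the functions $\chi_j(\theta_j,\cdot)$ proves (b), with continuous limits.

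Finally, $E\sup_{|\vartheta|\le k}|Z_j(\vartheta)|=K\sqrt k$ by self-similarity. The shell argument used for (a) shows that $\sup_\vartheta\{|Z_j(\vartheta)|-\eta|\vartheta|^2\}$ is almost surely finite for every $\eta>0$. This is (c). ∎

### Proof of Theorem 4

**Reduction to (3).** By Assumption 3(i), $g_l$ is bounded and is almost surely continuous at each $\theta$. The uniform law of large numbers (Newey and McFadden, 1994, Lemma 2.4) shows that $G_l$ is continuous and that
$$
\sup_{\theta\in X\times U_l}|P_ng_l(\theta,\cdot)-G_l(\theta)|=o_P(1). \tag{16}
$$
Choose small closed balls $N_j\subset U_{l_j}$ around $u_j$, and then a small closed ball $B$ around $x^*$, with three properties.

1. $B\times N_j\subset\Theta_j$, and $u_j(x)$ is interior to $N_j$ for $x\in B$.
2. For some $c_1>0$, $G_j(x,u)-\Gamma_j(x)\le-c_1|u-u_j(x)|^2$ on $B\times N_j$.
3. $G_l(x,u)\le-c_1$ whenever $x\in X\cap B$ and $(l,u)$ lies in none of the sets $\{l_j\}\times N_j$.

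By (16) and the third property, with probability tending to one, a point of $X\cap B$ is feasible for (8) if and only if
$$
\sup_{u\in N_j}P_ng_j(x,u,\cdot)+\tau_{n,l_j}(t)\le0\qquad\text{for all }j.
$$
The left-hand side equals $\Gamma_j(x)+\delta_{nj}(t)+R_{nj}(x)$, where
$$
R_{nj}(x)=\sup_{u\in N_j}\big\{E_{nj}(x,u)+G_j(x,u)-\Gamma_j(x)\big\}. \tag{17}
$$
It remains to check the four conditions of Theorem 3. Condition (i) holds because $\Delta_n=O_P(n^{-1/2})$.

**Condition (iv).** Assumption 2(ii) provides $h\in\mathcal T$ with $A_jh<0$ for all $j$: add to $h_0$ a small multiple of $y(-1,\dots,-1)$. For small $r>0$, the point $x^*+rh$ is then strictly feasible for (7). By (16), it is feasible for all the programs (8) with probability tending to one.

Letting $r\to0$ gives $f(\hat x_n(t))\le f(x^*)+o_P(1)$. Also $\max_{l,u}G_l(\hat x_n(t),u)\le o_P(1)$, again by (16). Compactness, continuity and the uniqueness of $x^*$ give $\sup_t|\hat x_n(t)-x^*|=o_P(1)$. Thus, with probability tending to one, $\hat x_n(t)$ lies in $B$ and is a near minimizer of (3).

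**Condition (ii).** Since $u_j(\cdot)$ is Lipschitz,
$$
|(x,u)-\theta_j|^2\le K\big(|x-x^*|^2+|u-u_j(x)|^2\big).
$$
By Lemma 2(a), for small $\eta$, the expression in braces in (17) is at most
$$
K\eta|x-x^*|^2+a^2M_n-\tfrac{c_1}2|u-u_j(x)|^2. \tag{18}
$$
At $u=u_j(x)$ it is at least $-K\eta|x-x^*|^2-a^2M_n$. These two bounds give Condition (ii).

**Condition (iii).** Put $x=x^*+ah$ and $u=u_j(x)+aw$ in (17), with $h$ in a compact set. By the last two bounds, the supremum may be restricted to $|w|=O_P(1)$. Uniformly for $(h,w)$ in compact sets,
$$
\frac{u-u_j}{a}\to D_jh+w,\qquad \frac{G_j(x,u)-\Gamma_j(x)}{a^2}\to-\tfrac12w^TQ_jw .
$$
By equicontinuity of $Z_{nj}$, the expression in braces divided by $a^2$ is therefore
$$
Z_{nj}(h,D_jh+w)-\tfrac12w^TQ_jw+o_P(1).
$$
By Lemma 2(c), the bounds leading to (18) also hold for the limit. So the maximum in (9) is attained for bounded $w$, locally uniformly in $h$, and $Y_j$ is continuous and $o(|h|^2)$. Apply Lemma 2(b) and the continuous mapping theorem to the suprema over $|w|\le R$, and let $R\to\infty$. This gives $(\sqrt n\Delta_n,Y_n)\rightsquigarrow(\gamma,Y)$ uniformly on compact sets. Theorem 3 now applies. ∎

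### Proof of Proposition 1

A minimizer exists because $V$ is continuous and tends to infinity on $\mathcal C$. Let
$$
\tilde Y=\lambda^TY,\qquad\zeta(h)=\sum_j\lambda_jZ_j(h,D_jh),
$$
so that $\zeta(h)\sim\mathcal N(0,\kappa(h))$. The $Z_j$ are independent and have stationary increments. By (9), for each fixed $h_1$,
$$
\tilde Y(h_1+\cdot)-\zeta(h_1)\ \text{ has the same law as }\ \tilde Y. \tag{19}
$$

**(a)** We use linear tilting, in the spirit of Pimentel (2014). For $h_1\in\mathcal C$ let
$$
V^{h_1}(h)=V(h)-h^THh_1=\tfrac12(h-h_1)^TH(h-h_1)+\tilde Y(h)-\tfrac12h_1^THh_1 .
$$
By (19), the probability that $V^{h_1}$ has a unique minimizer on $\mathcal C$ does not depend on $h_1$.

For each sample path, $h_1\mapsto-\min_{\mathcal C}V^{h_1}$ is a finite convex function on $\mathcal C$, and hence is differentiable almost everywhere. Since $H$ is positive definite on $\mathcal C$, distinct minimizers of $V^{h_1}$ give distinct subgradients at $h_1$. So the minimizer is unique for almost every $h_1$. By Fubini's theorem, the common probability equals one.

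If $\kappa=0$ on $\mathcal C$, then $Z_j(h,D_jh+w)=Z_j(0,w)$ for $h\in\mathcal C$ and $j\in J$. Hence $\tilde Y$ is constant on $\mathcal C$ and $\hat h=0$.

Conversely, suppose that $\hat h=0$ almost surely. Then $\tilde Y(h)-\tilde Y(0)\ge-\frac12h^THh$ on $\mathcal C$. Using (19) at two points $h_1,h_2\in\mathcal C$, we get almost surely
$$
|\tilde Y(h_1)-\tilde Y(h_2)|\le\tfrac12(h_1-h_2)^TH(h_1-h_2).
$$
Subdividing the segment $[0,h]$ shows that $\tilde Y(h)=\tilde Y(0)$ for $h\in\mathcal C$. Hence, for $r>0$,
$$
\zeta(rh)=\tilde Y(0)-\{\tilde Y(rh)-\zeta(rh)\}.
$$
By (19), both terms on the right have the law of $\tilde Y(0)$. The Gaussian variables $\zeta(rh)$ are therefore tight as $r\to\infty$. Their variance is $r\kappa(h)$, so $\kappa(h)=0$.

**(b)** Here $V$ is a Gaussian process with continuous paths, and $\operatorname{Var}(V(h)-V(h'))=\kappa(h-h')>0$ for distinct $h,h'\in\mathcal C$. Almost surely, such a process does not attain its infimum at two points (Kim and Pollard, 1990, Lemma 2.6).

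For nonzero $h\in\mathcal C$, the process $r\mapsto V(rh)$, $r\ge0$, is a nondegenerate Brownian motion plus a multiple of $r^2$. Almost surely it takes negative values, while $V(0)=0$. Thus $\hat h\ne0$. ∎

### Proof of Lemma 1

Parts (i) and (ii) of Assumption 4 are immediate. For (iii), take $\Theta_j$ so small that $|\alpha_{ji}|$ is bounded below on it, and let $\Lambda(\xi)=K(1+|\xi|)$.

Fix $\theta$ and write $\xi=ye+\xi'$, where $e=\alpha_{ji}(\theta)/|\alpha_{ji}(\theta)|$ and $\xi'\perp e$. Let $y_0=\beta_{ji}(\theta)/|\alpha_{ji}(\theta)|$, which is bounded on $\Theta_j$. For $r$ below some $r_0>0$, the inequality $|\varphi_{ji}(\theta,\xi)|\le r\Lambda(\xi)$ implies
$$
|y-y_0|\le Kr(1+|\xi'|),\qquad|\xi|\le K(1+|\xi'|).
$$
Since $p(\xi)\le K(1+|\xi'|)^{-q-1}$, the probability in Assumption 4(iii) is at most
$$
Kr\int_{\mathbb R^{q-1}}(1+|\xi'|)^{-q}\,\mathbb 1\{K(1+|\xi'|)\ge R\}\,d\xi' .
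$$
The integral is finite and tends to 0 as $R\to\infty$. For $r\ge r_0$, use the bound $rP(|\xi|\ge R)/r_0$. ∎

### Proof of Theorems 1 and 2

Problem (2) is convex when its constraint is written as $\log F(x)\ge\log(1-\varepsilon)$. By Assumption 1(ii), Slater's condition holds and the multipliers are positive. The Lagrangian is then strictly convex, so $x^*$ is unique, and $F(x^*)=1-\varepsilon$.

The multipliers of the logarithmic constraint are the subgradients of the optimal value, which is a convex function of $\log(1-\varepsilon)$. This proves that Assumption 1(iii) can fail for only countably many levels.

Apply Theorem 4 with $m=1$, $\varphi_i=\xi_i-x_i$, $\psi=\max$ and $b=\varepsilon$. Then $\Gamma=1-F-\varepsilon$ and $\ell=c-\lambda\nabla F(x^*)$. Assumption 3 is clear, and Lemma 1 gives Assumption 4.

Assumption 2(ii) requires that $\nabla F(x^*)^Th$ take both signs on $\mathcal K$. Suppose instead that it is nonnegative on $\mathcal K$. The cone $\mathcal T$ has finitely many generators, and $\ell^Th>0$ for those outside $\mathcal K$. Hence $\ell+\rho\nabla F(x^*)$ is nonnegative on $\mathcal T$ for small $\rho>0$. Then $\lambda-\rho$ is another multiplier, a contradiction. The other sign is excluded in the same way, using $\lambda+\rho$.

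The critical cone is the cone $\mathcal C$ of Section 1. For nonzero $h\in\mathcal C$ we have $\nabla F(x^*)^Th=0$, so
$$
h^THh=-\lambda h^T\nabla^2F(x^*)h=-\lambda F(x^*)\,h^T\nabla^2\log F(x^*)\,h>0 .
$$
This is Assumption 2(iii).

Finally, $\omega_i(\xi)=\mathbb 1\{\xi_k\le x_k^*\text{ for all }k\ne i\}$. Hence
$$
\kappa_1(h)=\sum_i\partial_iF(x^*)\,|h_i|,
$$
which is a norm because the density is positive. The process $Z_1$ therefore has the law of $h\mapsto\sum_i\sqrt{\partial_iF(x^*)}\,W_i(h_i)$, and $V/\lambda$ is the process defining $\hat h$ in Section 1.

Proposition 1(b) gives uniqueness of $\hat h$, and $\hat h\ne0$ when $\mathcal C\ne\{0\}$. Both theorems now follow from (4) and (6) with $\tau_n(t)=t/\sqrt n$. ∎

### Proof of Proposition 2

Let $\beta$ be a smooth compactly supported function with $\beta(0)=0$ and $\beta'(0)=1$. For $r=n^{-1/3}$ and a small fixed $\rho>0$, let $P'$ have distribution function
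$$
\tilde F(x)=\Big\{\Phi(x_1)+\rho r^2\beta\Big(\frac{x_1-x_1^*}{r}\Big)\Big\}\prod_{i\ge2}\Phi(x_i).
$$
The $C^2$ distance from $\tilde F$ to $F$ is $O(\rho)$, and the perturbation is confined to $|x_1-x_1^*|\le Kr$. So, for $\rho$ small and $n$ large, this distance is at most $\eta$ and Assumption 1(i) holds for $P'$.

Since $\tilde F\to F$ uniformly, Assumption 1(ii) also holds, and the solution $x'$ under $P'$ tends to $x^*$. In particular $x'$ is interior to $X$, which gives Assumption 1(iii).

Let $\pi$ be the orthogonal projection on $c^\perp$. The optimality conditions read $\pi\nabla F(x^*)=0$ and $\pi\nabla\tilde F(x')=0$. On the other hand,
$$
\pi\nabla\tilde F(x^*)=\rho r\prod_{i\ge2}\Phi(x_i^*)\ \pi e_1 .
$$
Here $\pi e_1\ne0$, because $d\ge2$ and all coordinates of $c=\lambda\nabla F(x^*)$ are positive. The gradients $\nabla\tilde F$ are Lipschitz, uniformly in $n$. Hence $|x'-x^*|\ge2c_0n^{-1/3}$ for some $c_0>0$.

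The $\chi^2$ divergence of $P'$ from $P$ is $O(r^3)=O(1/n)$. The divergence between the $n$-fold products is therefore bounded, and their total variation distance stays away from 1. The two events $\{|\tilde x_n-x^*|\ge c_0n^{-1/3}\}$ and $\{|\tilde x_n-x'|\ge c_0n^{-1/3}\}$ cover the sample space. So the sum of their probabilities, under $P$ and $P'$ respectively, is bounded below. Decreasing $c_0$ if necessary completes the proof. ∎
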